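\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title{On equitable partitions of vertex-transitive graphs\\ of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all equitable partitions of vertex-transitive graphs and digraphs with a prime number $p$ of vertices. Each of them is the orbit partition of a group of automorphisms. Thus circulant graphs of prime order are Godsil graphs, which strengthens Kluge's theorem that they are Tinhofer graphs. The classification allows arbitrary complex weights on the arcs. We also show that colour refinement, started from any colouring of the Paley graph of order $p$, finds the orbits of the coloured graph in $O(\log p)$ rounds. Finally, we prove that all circulant graphs of order $n$ are Godsil graphs if and only if $n$ is prime or $n\in\{1,4,6,8,9\}$.
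\end{abstract}

\section{Introduction and main results}

A recurring question in algebraic combinatorics is whether a given kind of regularity must come from symmetry. A partition of the vertices of a graph is called \emph{equitable} if the number of neighbours that a vertex $x$ has in a cell $C$ depends only on $C$ and on the cell containing $x$. For digraphs we count out-neighbours, and we impose no condition on in-neighbours. The orbits of any group of automorphisms form an equitable partition, but the converse fails even for very simple circulant graphs. In the theory of coupled cell networks, where equitable partitions describe patterns of synchrony, those that are not orbit partitions are called exotic, see \cite{GNS,AnSt}.

Godsil \cite{God} proved that the converse does hold for \emph{compact} graphs. These are the graphs for which every doubly stochastic matrix commuting with the adjacency matrix is a convex combination of automorphisms. Following Arvind, K\"obler, Rattan and Verbitsky \cite{AKRV}, we call a graph a \emph{Godsil graph} if all its equitable partitions are orbit partitions. They established the strict inclusions
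\[
\text{compact graphs}\subset\text{Godsil graphs}\subset\text{Tinhofer graphs},
\]
where the last class consists of the graphs on which Tinhofer's isomorphism test \cite{Tin}, based on individualization and colour refinement, is always correct.

For vertex-transitive graphs of prime order, both ends of this chain are understood. Schreck and Tinhofer \cite{ScTi} showed that such a graph, if it is neither complete nor empty, is compact precisely when its automorphism group is dihedral. Kluge \cite{Klu}, answering a question from \cite{AKRV}, proved that all of them are Tinhofer graphs. To our knowledge, the Godsil property has remained undecided, even for Paley graphs. In this paper we prove that it always holds.

For $S\subseteq\Z_n\setminus\{0\}$, the circulant digraph $\Cay(\Z_n,S)$ has the arcs $x\to x+s$, $s\in S$. It is a graph if $S=-S$. A transitive permutation group of prime degree $p$ contains a $p$-cycle, so every vertex-transitive digraph of order $p$ is isomorphic to some $\Cay(\F_p,S)$. For $a\in\F_p$ and a subgroup $L\leq\F_p^*$, put
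\[
\pi(a,L)=\{\{a\}\}\cup\{a+xL:x\in\F_p^*\}.
\]
This is the orbit partition of the group of maps $x\mapsto a+h(x-a)$, $h\in L$.

\begin{theorem}[Classification]\label{main}
Let $p$ be a prime, $\emptyset\neq S\subsetneq\F_p^*$ and $H=\{h\in\F_p^*:hS=S\}$. The equitable partitions of $\Cay(\F_p,S)$ are exactly $\{\F_p\}$ and the partitions $\pi(a,L)$ with $a\in\F_p$ and $L\leq H$. Consequently, every equitable partition of a vertex-transitive graph or digraph of prime order is an orbit partition.
\end{theorem}

The closest earlier result is that of Kluge \cite{Klu}, who determined the coarsest equitable partition in which one or two prescribed vertices are singleton cells. For the stronger two-dimensional Weisfeiler--Leman refinement, the corresponding statement follows from the work of Evdokimov and Ponomarenko \cite{EvPo}. Theorem \ref{main} makes no assumption on the cells: the existence of a singleton cell is part of its conclusion.

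The classification extends to weighted digraphs. For $w:\F_p\to\mathbb C$, define
\[
(A_wf)(x)=\sum_{s\in\F_p}w(s)f(x+s).
\]
Let $V(\pi)$ be the space of complex functions that are constant on the cells of $\pi$. We say that $\pi$ is \emph{equitable for $w$} if $A_wV(\pi)\subseteq V(\pi)$. For the indicator function $w=1_S$ this is the notion above. If $w$ is a probability distribution, it says that $\pi$ is a strong lumping of the random walk with step distribution $w$.

\begin{theorem}[Weighted classification]\label{weighted}
Suppose that $w:\F_p\to\mathbb C$ is not constant on $\F_p^*$, and let $H$ be the group of all $h\in\F_p^*$ such that $w(hs)=w(s)$ for every $s$. The partitions that are equitable for $w$ are exactly $\{\F_p\}$ and the partitions $\pi(a,L)$ with $a\in\F_p$ and $L\leq H$.
\end{theorem}

This has a consequence for cyclic incidence structures. A \emph{tactical decomposition} of a matrix consists of a partition of the rows and a partition of the columns such that each of the resulting blocks has constant row sums and constant column sums. An automorphism of a matrix is a pair of permutations, of the rows and of the columns, that preserves it.

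\begin{corollary}\label{tactical}
Suppose that $S\subseteq\F_p$ is not a difference set, that is, the function $w(t)=|\{(s,s')\in S^2:s-s'=t\}|$ is not constant on $\F_p^*$. Then every tactical decomposition of the matrix $A=(1_S(y-x))_{x,y\in\F_p}$ is given by the orbits of a group of its automorphisms.
\end{corollary}
\begin{proof}
Let $\rho$ and $\pi$ be the partitions of the rows and of the columns. Then $AV(\pi)\subseteq V(\rho)$ and $A^TV(\rho)\subseteq V(\pi)$. Since $AA^T=A^TA=A_w$, both partitions are equitable for $w$. The eigenvalues of $A$ are $|S|$ and sums of $|S|$ distinct $p$-th roots of unity. As $0<|S|<p$, the matrix $A$ is invertible, so $\rho$ and $\pi$ have the same number of cells.

By Theorem \ref{weighted}, there are two cases. If $\rho=\pi=\{\F_p\}$, we take the group of translations. Otherwise $\pi=\pi(a,L)$ and $\rho=\pi(b,L)$ with the same $L$. Then $A1_{\{a\}}=1_{a-S}$ lies in $V(\rho)$, so the set $S-(a-b)$ is invariant under multiplication by $L$. Hence for each $h\in L$ the maps $x\mapsto b+h(x-b)$ and $y\mapsto a+h(y-a)$ form an automorphism of $A$, and these automorphisms have the required orbits.
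\end{proof}

Our next result is a quantitative form of Theorem \ref{main}. \emph{Colour refinement} starts from a partition $\pi_0$ of the vertices. Two vertices share a cell of $\pi_{t+1}$ if they share a cell of $\pi_t$ and have the same number of out-neighbours in every cell of $\pi_t$. The number of rounds is the least $T$ with $\pi_T=\pi_{T+1}$, and $\pi_T$ is the coarsest equitable refinement of $\pi_0$.

\begin{theorem}[Colour refinement]\label{rounds}
Let $p$, $S$ and $H$ be as in Theorem \ref{main}, and put $e=(p-1)/|H|$. For every initial partition $\pi_0$, colour refinement on $\Cay(\F_p,S)$ takes
\[
T\leq(e+3)\log_{3/2}p
\]
rounds. The cells of $\pi_T$ are the orbits of the group of all automorphisms that preserve each cell of $\pi_0$.
\end{theorem}

For Paley graphs and Paley tournaments we have $e=2$, so $5\log_{3/2}p$ rounds suffice. Some dependence on $e$ is unavoidable: the directed cycle with one marked vertex needs $p-2$ rounds. Kluge \cite{Klu} obtained a logarithmic bound for a different procedure, the two-dimensional Weisfeiler--Leman algorithm on uncoloured circulants of prime order.

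Lastly, we show that Theorem \ref{main} characterizes primes, up to five small exceptions.

\begin{theorem}[Arbitrary orders]\label{orders}
All circulant graphs of order $n$ are Godsil graphs if and only if $n$ is prime or $n\in\{1,4,6,8,9\}$.
\end{theorem}

The proofs represent functions on $\F_p$ by polynomials, on which the adjacency operator, after subtracting a scalar, lowers degrees. This device comes from the polynomial approach to Burnside's theorem on permutation groups of prime degree, see Schur \cite{Sch}, Wielandt \cite{Wie}, Dress, Klin and Muzychuk \cite{DKM} and M\"uller \cite{Mul}. We apply it to a partition on which no group is known to act, and show that the cells are the fibres of a polynomial with as few values as its degree allows. Such polynomials were classified by Carlitz, Lewis, Mills and Straus \cite{CLMS}.

Section 2 introduces the degree set of a partition. Theorems \ref{main} and \ref{weighted} are proved in Section 3, Theorem \ref{rounds} in Section 4 and Theorem \ref{orders} in Section 5.

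\section{Degree sets of partitions}

We identify each function $\F_p\to\F_p$ with the unique polynomial of degree at most $p-1$ that represents it.

\begin{definition}[Degree set]
For a partition $\pi$ of $\F_p$, let $U(\pi)$ be the space of functions $\F_p\to\F_p$ that are constant on its cells. The \textbf{degree set} of $\pi$ is
\[
D(\pi)=\{\deg f:0\neq f\in U(\pi)\}\subseteq\{0,1,\ldots,p-1\}.
\]
\end{definition}

\begin{lemma}[Properties of degree sets]\label{degrees}
Let $\pi$ be a partition of $\F_p$.
\begin{enumerate}
\item[(i)] The number of cells of $\pi$ equals $|D(\pi)|$, and $0\in D(\pi)$.
\item[(ii)] If $\pi\neq\{\F_p\}$, then $p-1\in D(\pi)$.
\item[(iii)] If $i,j\in D(\pi)$ and $i+j\leq p-1$, then $i+j\in D(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The indicator functions of the cells form a basis of $U(\pi)$, and the dimension of a space of polynomials equals the number of degrees that occur in it. Constants lie in $U(\pi)$, so (i) follows. For a cell $C$ we have
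\[
1_C(x)=\sum_{c\in C}\left(1-(x-c)^{p-1}\right).
\]
The coefficient of $x^{p-1}$ is $-|C|$, which is non-zero in $\F_p$ unless $C=\F_p$. This gives (ii). Finally, $U(\pi)$ is closed under pointwise multiplication, and a product of degree at most $p-1$ is its own representative. This gives (iii).
\end{proof}

Now fix a set $S$ with $\emptyset\neq S\subsetneq\F_p^*$, so that $p\geq3$, and let $H$ be as in Theorem \ref{main}. Put
\[
\sigma_j(S)=\sum_{s\in S}s^j\in\F_p,\qquad (Nf)(x)=\sum_{s\in S}\left(f(x+s)-f(x)\right).
\]
For every set $C\subseteq\F_p$ we have the following identity in $\F_p$:
\begin{equation}\label{count}
(N1_C)(x)=|(x+S)\cap C|-|S|\cdot1_C(x).
\end{equation}
The next lemma is standard in this setting, compare \cite{Mul}.

\begin{lemma}[Lowering the degree]\label{lower}
There is a least integer $k\geq1$ with $\sigma_k(S)\neq0$. It satisfies
\[
|H|\leq k\leq\frac{p-1}{2}.
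\]
If $k\leq\deg f\leq p-1$, then $\deg Nf=\deg f-k$.
\end{lemma}
\begin{proof}
One of the non-empty sets $S$ and $\F_p^*\setminus S$ has at most $(p-1)/2$ elements. Call it $S'$. The Vandermonde matrix $(s^j)$, where $s\in S'$ and $1\leq j\leq|S'|$, is invertible, so $\sigma_j(S')\neq0$ for some $1\leq j\leq|S'|$. Since $\sigma_j(\F_p^*)=0$ for $1\leq j\leq p-2$, we also have $\sigma_j(S)\neq0$. Thus $k$ exists and $k\leq(p-1)/2$.

For $h\in H$ we have $\sigma_k(S)=\sigma_k(hS)=h^k\sigma_k(S)$. Therefore $h^k=1$ for all $h\in H$, which gives $|H|\leq k$.

By the binomial theorem,
\[
Nx^n=\sum_{j=1}^n\binom nj\sigma_j(S)x^{n-j}.
\]
This is zero for $n<k$. For $k\leq n\leq p-1$ its leading term is $\binom nk\sigma_k(S)x^{n-k}$, because $p\nmid\binom nk$. The last assertion follows by linearity.
\end{proof}

Throughout Sections 3 and 4, $k$ denotes the integer from Lemma \ref{lower}.

\section{Circulants of prime order are Godsil graphs}

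In this section we prove Theorems \ref{main} and \ref{weighted}. The main step is to show that the degree set of an equitable partition is an arithmetic progression.

\begin{lemma}\label{fibres}
Let $\pi\neq\{\F_p\}$ be an equitable partition of $\Cay(\F_p,S)$. Then $p-1=gM$ for some integers $g\geq1$ and $M\geq2$ such that $\pi$ has exactly $M+1$ cells, and these cells are the non-empty fibres of a monic polynomial $\varphi\in\F_p[x]$ of degree $g$.
\end{lemma}
\begin{proof}
Write $U=U(\pi)$ and $D=D(\pi)$. Since $\pi$ is equitable, \eqref{count} shows that $NU\subseteq U$. By Lemma \ref{lower},
\begin{equation}\label{subtract}
n\in D,\quad n\geq k\quad\Longrightarrow\quad n-k\in D.
\end{equation}
Let $R=D\cap\{0,\ldots,k-1\}$. If $i,j\in R$, then $i+j<2k\leq p-1$, so $i+j\in D$ by Lemma \ref{degrees}(iii). By \eqref{subtract}, the least residue of $i+j$ modulo $k$ lies in $R$. Hence $R$ is a subgroup of $\Z_k$. In other words, there is a divisor $g$ of $k$ such that
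\[
R=\{0,g,\ldots,k-g\}.
\]

Repeated use of \eqref{subtract} takes every element of $D$ into $R$. So all elements of $D$ are divisible by $g$. In particular, Lemma \ref{degrees}(ii) gives $p-1=gM$ with $M$ an integer, and $M\geq2$ because $g\leq k\leq(p-1)/2$.

We claim that $g\in D$. If $g<k$, then $g\in R$. If $g=k$, we start from $p-1=kM\in D$ and apply \eqref{subtract} $M-1$ times. By Lemma \ref{degrees}(iii), we conclude that
\[
D=\{0,g,2g,\ldots,Mg\}.
\]
Thus $\pi$ has $M+1$ cells. Choose a monic $\varphi\in U$ of degree $g$. The polynomials $1,\varphi,\ldots,\varphi^M$ lie in $U$ and have distinct degrees, so they form a basis of $U$. The function $\varphi$ is constant on each cell. It takes different values on different cells, since the indicator function of each cell is a polynomial in $\varphi$.
\end{proof}

A polynomial of degree $g$ takes at least $p/g>M$ values on $\F_p$, so $\varphi$ has the smallest possible value set. The following lemma is a case of the theorem of Carlitz, Lewis, Mills and Straus \cite{CLMS}. We include a short proof, which turns the extremality into a differential equation. For differential identities of this kind see also Mills \cite{Mil}.

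\begin{lemma}[Minimal value sets]\label{minimal}
Let $p-1=gM$ with $M\geq2$. If a monic polynomial $\varphi\in\F_p[x]$ of degree $g$ takes exactly $M+1$ values on $\F_p$, then $\varphi=(x-a)^g+c$ for some $a,c\in\F_p$.
\end{lemma}
\begin{proof}
We may assume that $g\geq2$. Then $M+1<p$, so after adding a constant to $\varphi$ we may also assume that its $M+1$ distinct values sum to zero. Put
\[
Q(y)=\prod_{v\in\varphi(\F_p)}(y-v),\qquad E(y)=yQ'(y)-(M+1)Q(y).
\]
The polynomial $Q$ has degree $M+1$ and no term $y^M$, hence $\deg E\leq M-1$.

The polynomial $Q(\varphi)$ has degree $(M+1)g=p+g-1$ and vanishes on $\F_p$. Therefore
\[
Q(\varphi)=(x^p-x)\psi,\qquad\deg\psi=g-1.
\]
The derivative of $Q(\varphi)/\psi=x^p-x$ equals $-1$, which means that
\[
\varphi'\psi\,Q'(\varphi)-\psi'Q(\varphi)=-\psi^2.
\]
We multiply this by $\varphi$ and substitute $\varphi Q'(\varphi)=(M+1)Q(\varphi)+E(\varphi)$. The result is
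\[
Q(\varphi)\left((M+1)\varphi'\psi-\varphi\psi'\right)=-\psi\left(\varphi\psi+\varphi'E(\varphi)\right).
\]
As $M\geq2$, both $\varphi\psi$ and $\varphi'E(\varphi)$ have degree at most $Mg-1$. So the right-hand side has degree at most $(M+1)g-2<\deg Q(\varphi)$. It follows that both sides vanish:
\begin{equation}\label{two}
(M+1)\varphi'\psi=\varphi\psi',\qquad\varphi\psi=-\varphi'E(\varphi).
\end{equation}

Since $g<p$, we have $\deg\varphi'=g-1=\deg\psi$. The second equation in \eqref{two} then forces $\deg E=1$, say $E(y)=\alpha y+\beta$ with $\alpha\neq0$, and it becomes
\[
\varphi\cdot(\psi+\alpha\varphi')=-\beta\varphi'.
\]
The right-hand side has degree less than $g$, so $\psi=-\alpha\varphi'$. Now the first equation in \eqref{two} reads
\[
(M+1)(\varphi')^2=\varphi\varphi''.
\]
Let $a\in\overline{\F}_p$ be a root of $\varphi$, of multiplicity $\nu$, where $1\leq\nu\leq g<p$. Comparing the coefficients of $(x-a)^{2\nu-2}$, we get
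\[
(M+1)\nu^2\equiv\nu(\nu-1)\pmod p.
\]
Hence $M\nu\equiv-1\equiv Mg\pmod p$, and so $\nu=g$. Thus $\varphi=(x-a)^g$. Its coefficient of $x^{g-1}$ is $-ga$, which shows that $a\in\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi\neq\{\F_p\}$ be equitable. By Lemmas \ref{fibres} and \ref{minimal}, its cells are the fibres of $(x-a)^g$ for some $a\in\F_p$ and $g\mid p-1$. Hence $\pi=\pi(a,L)$, where $L$ is the subgroup of $\F_p^*$ of order $g$. The vertices that have an out-neighbour in the cell $\{a\}$ form the set $a-S$, and this set must be a union of cells. Therefore $LS=S$, that is, $L\leq H$.

Conversely, the translations and the maps $x\mapsto a+h(x-a)$ with $h\in H$ are automorphisms of $\Cay(\F_p,S)$. So $\{\F_p\}$ and all $\pi(a,L)$ with $L\leq H$ are orbit partitions, and in particular they are equitable.

The remaining vertex-transitive digraphs of order $p$ are the complete one and the empty one. For them, every partition is the orbit partition of the product of the symmetric groups on its cells.
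\end{proof}

The weighted case reduces to the unweighted one by the classical Galois-theoretic description of subalgebras of the rational group algebra of $\F_p$.

\begin{proof}[Proof of Theorem \ref{weighted}]
The listed partitions are orbit partitions of groups of permutations that commute with $A_w$, so they are equitable for $w$.

Conversely, let $\pi$ be equitable for $w$. Let $\mathcal A$ be the set of all $u:\F_p\to\Q$ for which $\pi$ is equitable. This is an algebra under convolution. It contains the identity $1_{\{0\}}$ and the constant function $1$. If $\zeta$ is a primitive complex $p$-th root of unity, then
\[
u\mapsto\left(\sum_su(s),\ \sum_su(s)\zeta^s\right)
\]
is an isomorphism from the convolution algebra of all functions $\F_p\to\Q$ onto $\Q\times\Q(\zeta)$. The image of $\mathcal A$ contains $(1,1)$ and $(p,0)$, so it equals $\Q\times K$ for a subfield $K$ of $\Q(\zeta)$. Let $G\leq\F_p^*$ be the Galois group of $\Q(\zeta)/K$. Then $u\in\mathcal A$ if and only if
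\[
\sum_s\left(u(h^{-1}s)-u(s)\right)\zeta^s=0\qquad\text{for all }h\in G.
\]
Such a sum vanishes exactly when its $p$ coefficients are equal, and the coefficient with $s=0$ is zero. Hence $\mathcal A$ consists of all $G$-invariant functions $\F_p\to\Q$.

Write $w=\sum_ic_iw_i$, where the $w_i$ are rational-valued and the numbers $c_i\in\mathbb C$ are linearly independent over $\Q$. If $C$ is a cell and $x,y$ lie in a common cell, then
\[
\sum_ic_i\left((A_{w_i}1_C)(x)-(A_{w_i}1_C)(y)\right)=0,
\]
so each bracket is zero. Thus every $w_i$ lies in $\mathcal A$. It follows that $w$ is $G$-invariant, so $G\leq H$. Moreover, $H\neq\F_p^*$, because $w$ is not constant on $\F_p^*$.

Since $1_G\in\mathcal A$, the partition $\pi$ is equitable for $\Cay(\F_p,G)$. Theorem \ref{main} with $S=G$ shows that $\pi=\{\F_p\}$ or $\pi=\pi(a,L)$ with $L\leq G\leq H$.
\end{proof}

\section{Colour refinement}

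To prove Theorem \ref{rounds}, we run the argument of Lemma \ref{fibres} one round at a time. The growth of the degree sets is controlled by the following well-known consequence of Kneser's theorem.

\begin{lemma}\label{kneser}
Let $X$ be a subset of a finite abelian group with $0\in X$. Then either $|X+X|\geq\frac32|X|$, or $X+X$ is a subgroup.
\end{lemma}
\begin{proof}
Let $P$ be the group of translations that preserve $X+X$. Kneser's theorem \cite[Theorem 5.5]{TaVu} states that $|X+X|\geq2|X+P|-|P|$. If $X+P$ contains at least two cosets of $P$, the right-hand side is at least $\frac32|X+P|\geq\frac32|X|$. Otherwise $X\subseteq P$, and then $X+X=P$.
\end{proof}

If $\pi_0=\{\F_p\}$, then $T=0$. So assume that $\pi_0\neq\{\F_p\}$, and put
\[
D_t=D(\pi_t),\qquad R_t=D_t\cap\{0,\ldots,k-1\}.
\]
We regard $R_t$ as a subset of $\Z_k$. Both sequences of sets are increasing, and $0\in R_0$. By \eqref{count}, we have $NU(\pi_t)\subseteq U(\pi_{t+1})$. Hence Lemma \ref{lower} gives
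\begin{equation}\label{step}
n\in D_t,\quad n\geq k\quad\Longrightarrow\quad n-k\in D_{t+1}.
\end{equation}
Together with Lemma \ref{degrees}(iii) and the inequality $2k\leq p-1$, this yields
\begin{equation}\label{double}
R_t+R_t\subseteq R_{t+1}\quad\text{in }\Z_k.
\end{equation}
Since $(p-1)/k\leq(p-1)/|H|=e$, at most $e$ applications of \eqref{step} bring any element of $D_t$ below $k$. Therefore
\begin{equation}\label{reduce}
\{n\bmod k:n\in D_t\}\subseteq R_{t+e}.
\end{equation}

\begin{lemma}\label{growth}
If $t\geq e$ and $t+1<T$, then $|R_{t+e+3}|\geq\frac32|R_t|$.
\end{lemma}
\begin{proof}
By \eqref{double} and Lemma \ref{kneser}, we may assume that $P=R_t+R_t$ is a subgroup of $\Z_k$. Write $P=g\Z_k$ with $g\mid k$, and note that $R_t\subseteq P\subseteq R_{t+1}$. If $R_{t+e+2}$ contains an element $r\notin P$, then \eqref{double} gives
\[
R_{t+e+3}\supseteq P\cup(r+P),
\]
so $|R_{t+e+3}|\geq2|R_t|$ and we are done.

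Suppose instead that $R_{t+e+2}\subseteq P$. By \eqref{reduce}, every element of $D_{t+2}$ is divisible by $g$. In particular, $g\mid p-1$. We also have $g\in D_{t+1}$. For $g<k$ this follows from $P\subseteq R_{t+1}$. For $g=k$ it follows from $p-1\in D_0$ by fewer than $e$ applications of \eqref{step}. By Lemma \ref{degrees}(iii), the set $D_{t+1}$ contains all multiples of $g$ from $0$ to $p-1$, so $D_{t+1}=D_{t+2}$. Now Lemma \ref{degrees}(i) shows that $\pi_{t+1}$ and its refinement $\pi_{t+2}$ have the same number of cells. Hence they coincide, which contradicts $t+1<T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rounds}]
Put $t_j=e+j(e+3)$ and $J=\lfloor\log_{3/2}k\rfloor$. If we had $t_J+1<T$, then Lemma \ref{growth} would apply to each of $t_0,\ldots,t_J$ and give
\[
|R_{t_{J+1}}|\geq(3/2)^{J+1}>k,
\]
which is impossible. Since $k<p/2$, we have $J\leq\log_{3/2}p-1$. Therefore
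\[
T\leq t_J+1\leq e+1+(e+3)(\log_{3/2}p-1)<(e+3)\log_{3/2}p.
\]

It remains to identify $\pi_T$, now for an arbitrary $\pi_0$. Let $G_0$ be the group of automorphisms that preserve each cell of $\pi_0$. By induction on $t$, it preserves each cell of $\pi_t$, so every orbit of $G_0$ lies in a cell of $\pi_T$. By Theorem \ref{main}, the cells of $\pi_T$ are the orbits of some group $G_1$ of automorphisms. As $\pi_T$ refines $\pi_0$, we have $G_1\leq G_0$. So every cell of $\pi_T$ lies in an orbit of $G_0$, and the two partitions are equal.
\end{proof}

\section{Circulants of composite order}

We first construct equitable partitions that are not orbit partitions.

\begin{lemma}\label{exotic}
If $n$ is composite and $n\notin\{4,6,8,9\}$, then some circulant graph of order $n$ is not a Godsil graph.
\end{lemma}
\begin{proof}
Such an $n$ can be written in at least one of the following two ways:
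\begin{enumerate}
\item[(a)] $n=dm$ with $d\geq4$ and $m\geq3$. In this case put $r=d-1$.
\item[(b)] $n=2d$ with $d\geq5$ odd. In this case put $r=(d-1)/2$.
\end{enumerate}
Indeed, (b) covers $n\equiv2\pmod4$, and (a) covers the odd $n$ and the multiples of $4$. In both cases $n>3r$.

Let $\Gamma=\Cay(\Z_n,\{\pm1,\ldots,\pm r\})$ and $C=d\Z_n$. No two vertices of $C$ are adjacent. Every vertex outside $C$ has exactly two neighbours in $C$ in case (a), and exactly one in case (b). Since $\Gamma$ is regular, the partition $\{C,\Z_n\setminus C\}$ is equitable.

As $n>3r$, two vertices at cyclic distance $j$, where $1\leq j\leq r$, have exactly $2r-1-j$ common neighbours. So every automorphism of $\Gamma$ permutes the edges $\{x,x+1\}$, and hence preserves cyclic distance. The vertices $1$ and $2$ are at cyclic distances $1$ and $2$ from $C$, because $d\geq4$. Therefore no automorphism preserving $C$ sends $1$ to $2$, and our partition is not an orbit partition.
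\end{proof}

For the exceptional orders we need an elementary observation. It also follows from known results on compact graphs \cite{Tin,God}.

\begin{lemma}\label{unions}
A disjoint union of cliques of equal size, or of cycles of equal length, is a Godsil graph.
\end{lemma}
\begin{proof}
Regard the cells of an equitable partition as colours, and let $x$ and $y$ have the same colour. It is enough to find a colour-preserving isomorphism from the component of $x$ to the component of $y$ that sends $x$ to $y$. Such a map extends to a colour-preserving automorphism: use its inverse on the component of $y$, if that component is different, and the identity elsewhere.

For cliques, the two components contain the same number of vertices of each colour, so the isomorphism exists. For cycles, choose neighbours $x'$ of $x$ and $y'$ of $y$ of the same colour, and take the isomorphism that sends $(x,x')$ to $(y,y')$. The colours of a vertex and of one of its neighbours determine the colour of its other neighbour. By induction along the cycle, the isomorphism preserves all colours.
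\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
The case $n=1$ is trivial. By Theorem \ref{main} and Lemma \ref{exotic}, it remains to show that all circulant graphs of orders $4$, $6$, $8$ and $9$ are Godsil graphs. The Godsil property is unchanged if we pass to the complement or multiply $S$ by a unit of $\Z_n$.

For these $n$, the set $\Z_n\setminus\{0\}$ splits into $2$, $3$, $4$ and $4$ classes $\{\pm s\}$ respectively. After taking the complement if necessary, $S$ consists of at most one class, or $n=8$ and $S$ consists of $\{4\}$ and one more class, or $n=9$ and $S$ consists of $\{\pm3\}$ and one more class. Up to multiplication by units, the only such graphs not covered by Lemma \ref{unions} are
\[
\Cay(\Z_8,\{\pm1,4\})\qquad\text{and}\qquad\Cay(\Z_9,\{\pm1,\pm3\}).
\]
For $j=0,1,2,3,4$, their eigenvalues on the characters $x\mapsto\exp(\pm2\pi ijx/n)$ are, respectively,
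\[
3,\quad\sqrt2-1,\quad1,\quad-\sqrt2-1,\quad-1
\]
and
\[
4,\quad2\cos\frac{2\pi}9-1,\quad2\cos\frac{4\pi}9-1,\quad1,\quad2\cos\frac{8\pi}9-1.
\]
In each list the five numbers are distinct. By interpolation, the adjacency matrix of the cycle $\Cay(\Z_n,\{\pm1\})$ is a polynomial in the adjacency matrix of the graph. Hence every equitable partition of the graph is equitable for the cycle. By Lemma \ref{unions}, it is the orbit partition of a subgroup of the dihedral group of the cycle, and this group acts by automorphisms on every circulant graph on $\Z_n$.
\end{proof}

\section{Conclusion}

We have shown that in a vertex-transitive digraph of prime order, weighted or not, every equitable partition comes from a group of automorphisms, and we have found all orders for which the same is true of every circulant graph. Three questions remain open.

The argument depends on the fact that functions on $\F_p$ are ordered by a single degree, which the operator $N$ lowers by a fixed amount. Over larger fields the binomial coefficients in Lemma \ref{lower} can vanish.

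\begin{problem}
For which prime powers $q\equiv1\pmod4$ is the Paley graph of order $q$ a Godsil graph?
\end{problem}

We do not know whether the logarithm in Theorem \ref{rounds} is needed when $e$ is fixed.

\begin{problem}
Is the number of rounds of colour refinement on Paley graphs of prime order bounded by an absolute constant, uniformly in the initial partition?
\end{problem}

For a difference set, the weight $w$ in the proof of Corollary \ref{tactical} is constant on $\F_p^*$, and Theorem \ref{weighted} gives no information.

\begin{problem}
Classify the tactical decompositions of the matrix $(1_S(y-x))_{x,y\in\F_p}$, where $p\equiv3\pmod4$ and $S$ is the set of non-zero quadratic residues.
\end{problem}

\end{document}
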